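# A short proof of the meta theorems for deviation dynamics in cardinal hedonic games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zech and Bullinger proved two meta theorems for additively separable, fractional and modified fractional hedonic games. For every standard stability notion between contractual individual stability and Nash stability, one suitable cycling instance makes possible convergence NP-hard, or necessary convergence coNP-hard. We prove both theorems in full with a single reduction from Clique in which every auxiliary agent moves at most once. The only external result used is the NP-hardness of Clique.

## 1. Introduction

### 1.1 Definitions

A *game* $G$ consists of a finite set of agents and a rational valuation $v_p(q)$ for each ordered pair of distinct agents. The utility of $p$ in a coalition $C\ni p$ is

$$u_p(C)=\frac{1}{d(|C|)}\sum_{q\in C\setminus\{p\}}v_p(q).$$

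Here $d(t)=1$ for additively separable games, $d(t)=t$ for fractional games, and $d(t)=\max(1,t-1)$ for modified fractional games. Fix one of these classes; all games below belong to it. We use only that

$$1\le d(t)\le t,\qquad\text{and}\qquad (t-1)/d(t)\ \text{ is nondecreasing in } t. \tag{1}$$

In a *move*, one agent leaves her coalition in the current partition and joins a set $C$, which is either another coalition or empty. An agent's *gain* is her new utility minus her old utility. A move is a *Nash deviation* if the mover's gain is positive. It is a *CIS deviation* (contractual individual stability) if, in addition, nobody's gain is negative.

The *data* of a move is a triple $(X,Y,z)$. Here $z$ is the mover's pair (old utility, new utility), $X$ is the multiset of these pairs for the agents she leaves, and $Y$ is the multiset of these pairs for the agents she joins. Write $Y\trianglelefteq Y'$ if $|Y|\le |Y'|$ and every gain in $Y$ is at most every gain in $Y'$.

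A stability notion $\chi$ specifies which moves are *legal*. Following [1], it is *standard* if it has two properties.

- **Anonymity.** There is a polynomial-time computable $\{0,1\}$-valued function $f$ such that, in any game, a move is legal exactly when its data satisfy $f(X,Y,z)=1$.
- **Monotonicity.** If $X\trianglelefteq X'$, $Y\trianglelefteq Y'$ and $\{z\}\trianglelefteq\{z'\}$, then $f(X,Y,z)\le f(X',Y',z')$.

Throughout, $\chi$ is a fixed standard notion such that **every CIS deviation is legal and every legal move is a Nash deviation.**

A partition is *stable* if it admits no legal move. An *instance* $(G,\pi)$ is a game with a starting partition, and a *run* is a sequence of legal moves starting from $\pi$. The instance *can converge* if some run ends in a stable partition. It *can cycle* if some run is infinite. The problem $\chi$-PCD asks whether a given instance can converge. The problem $\chi$-NCD asks whether it cannot cycle. We write $(G-a,\pi-a)$ for the instance with agent $a$ deleted.

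### 1.2 The theorem and previous work

**Theorem 1** (Zech and Bullinger [1, Theorems 1 and 2]).

**(a)** *If some instance must cycle, that is, cannot converge, then $\chi$-PCD is NP-hard.*

**(b)** *If some instance $(G,\pi)$ with $\{a\}\in\pi$ can cycle while $(G-a,\pi-a)$ cannot, then $\chi$-NCD is coNP-hard.*

Earlier, Brandt, Bullinger and Wilczynski [2] proved both problems hard for individual stability in several classes of games, including fractional games. Peters and Elkind [3] gave meta theorems for the static question of whether a stable partition exists.

To our knowledge, the only previous proof of Theorem 1 is that of [1, Appendix B]. It reduces from restricted exact cover by 3-sets, using seven kinds of auxiliary agents. Its six lemmas include an induction over eight types of coalitions and a potential function argument for termination. For part (a), it then attaches one copy of the whole construction to each coalition of the cycling instance and shows that the copies do not interfere.

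### 1.3 What is new

Our contribution is a simpler proof, with two main changes.

First, both parts follow from one statement about a single pivotal agent. This removes the multiple copies and the need for two correctness proofs.

**Proposition 2.** *Let $P$ be either of the properties "can converge" and "can cycle". Suppose that $\{a\}\in\pi$, that $(G,\pi)$ has $P$, and that $(G-a,\pi-a)$ does not. Then deciding whether a given instance has $P$ is NP-hard.*

Second, our reduction has only one kind of auxiliary move: an agent leaves her initial partner, joins a fixed hub, and stays there. Termination is therefore immediate. There are no dummy agents, and no stage in which agents regroup among several coalitions.

We keep three ideas from [1] and prove all that we need about them: stabilizing a coalition by adding a much-liked agent, isolating a subgame by large negative valuations, and orienting one valuation according to $\chi$ (Lemma 3). Encoding cliques through enmity is familiar from [4] and, with a central agent, from [5]. A similar gathering of vertex agents, analysed for CIS only, appears in [1, Appendix D.1] for a different problem.

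## 2. Proposition 2 implies Theorem 1

Part (b) is Proposition 2 with $P$ = "can cycle".

For part (a), suppose that $(G_0,\pi_0)$ cannot converge. Let $G_0$ have $r$ agents, let $\pi_0=\{C_1,\dots,C_m\}$, and let $w$ be the sum of the absolute values of all valuations. Add agents $a_1,\dots,a_m$ with

$$v_p(a_i)=v_{a_i}(p)=(r+2)w+1\qquad\text{for } p\in C_i,$$

and set all other new valuations to $0$. Let $(G_i,\pi_i)$ be the instance in which only $a_1,\dots,a_i$ have been added, each as a singleton.

By (1), an agent of $C_i$ has utility at least $((r+1)w+1)/(r+1)>w$ in $C_i\cup\{a_i\}$, and at most $w$ in every coalition without $a_i$. Agent $a_i$ has positive utility in $C_i\cup\{a_i\}$, and utility $0$ in every coalition disjoint from $C_i$. Hence, starting from $\pi_m$, each $a_i$ can join $C_i$ by a CIS deviation, after which nobody has a Nash deviation. So $(G_m,\pi_m)$ can converge.

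Take the least $i$ such that $(G_i,\pi_i)$ can converge. Then $i\ge1$, and

$$(G_i-a_i,\pi_i-a_i)=(G_{i-1},\pi_{i-1})$$

cannot converge. Apply Proposition 2 with $a=a_i$ and $P$ = "can converge". ∎

## 3. Proof of Proposition 2

We pair $a$ with a new agent $b$ and arrange that the pair can be broken exactly when a given graph has a $k$-clique.

Let $A$ be the agent set of $G$. Fix an integer $M\ge|A|$ such that every utility in $G$ has absolute value less than $M/2$.

### 3.1 Holding $a$ in place

**Lemma 3.** *For one of the two choices $(v_a(b),v_b(a))\in\{(0,M),(M,0)\}$, the following hold in every game that extends $G$ and this choice, whenever $\{a,b\}$ is a coalition.*

1. *No move of $a$ to a subset of $A\setminus\{a\}$ is legal.*
2. *A move of $b$ to a coalition $D$ is legal if $|D|\ge M$ and every agent of $D\cup\{b\}$ gains at least $M$.*

*Proof.* Try $(0,M)$ first. Then $a$ is indifferent to $b$ leaving, so the move in item 2 is a CIS deviation. If item 1 also holds, we are done.

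Otherwise, some move of $a$ from $\{a,b\}$ to a set $C\subseteq A\setminus\{a\}$ is legal. The set $C$ is nonempty, since going alone gains her nothing. The data $(X,Y,z)$ of this move satisfy

$$X=\{(M/d(2),\,0)\},\qquad 1\le |Y|\le M,$$

and all gains in $Y$ and $z$ are less than $M$.

Now use $(M,0)$ instead. Item 1 holds because $u_a(\{a,b\})\ge M/2$ exceeds every utility in $G$. A move as in item 2 has data $(X,Y',z')$ with the same one-element multiset $X$, and with $Y\trianglelefteq Y'$ and $\{z\}\trianglelefteq\{z'\}$. It is legal by monotonicity. ∎

Fix this choice. Like $G$, $\pi$ and $M$, it is a constant of the reduction.

### 3.2 The reduction

The problem Clique asks whether a graph $(V,E)$ has a clique of size $k$, where $k\le n:=|V|$. It is NP-hard [6]. By adding $M$ universal vertices and increasing $k$ by $M$, we may assume that $M\le k\le n$. Put $K=2n(n+2)$.

We build a game $H$. Its agent set $N$ consists of $A$, the agent $b$, a *hub* $h$, the *vertices* $x\in V$, and one *guard* $x'$ for each vertex $x$. The following pairs of agents are *compatible* and have the valuations shown.

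| $p$ | $q$ | $v_p(q)$ | $v_q(p)$ |
|---|---|---|---|
| agent of $A$ | agent of $A$ | as in $G$ | as in $G$ |
| $a$ | $b$ | as in Lemma 3 | as in Lemma 3 |
| vertex $x$ | its guard $x'$ | $0$ | $0$ |
| vertex | adjacent vertex | $1$ | $1$ |
| vertex | $h$ | $1$ | $0$ |
| vertex | $b$ | $K$ | $K$ |
| $h$ | $b$ | $K$ | $-(k-1)K$ |

All other pairs are *enemies*. Enemies value each other at $-(|N|+1)W$, where $W$ is the least integer exceeding the sum of the absolute values of all valuations between compatible agents.

Write $b'=a$. The starting partition is

$$\sigma=(\pi-a)\ \cup\ \{\{h\}\}\ \cup\ \{\{y,y'\}: y\in V\cup\{b\}\}.$$

The instance $(H,\sigma)$ is computable in polynomial time.

By (1), an agent has utility less than $-W$ in a coalition containing an enemy of hers, and greater than $-W$ otherwise. No enemies are together in $\sigma$, enmity is mutual, and legal moves are Nash deviations. Hence **no run ever puts two enemies together.**

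### 3.3 The legal moves

An *entry* is a move of some $y\in V\cup\{b\}$ from $\{y,y'\}$ to the hub's coalition. A move is *internal* if the coalition left and the set joined are both subsets of $A$.

**Lemma 4.** *Every move in a run of $(H,\sigma)$ is an entry or is internal. In particular, a run has at most $n+1$ entries. Moreover, $b$ can enter only if the graph has a $k$-clique.*

*Proof.* Suppose that all moves so far were entries or internal. The current partition then consists of the hub's coalition $D$, the pairs $\{y,y'\}$ of those $y$ who have not entered, lone guards, and subsets of $A$. The coalition $D$ consists of $h$ and those who have entered. We consider each possible next mover, recalling that she cannot join an enemy.

*A guard* has utility $0$ in every coalition free of her enemies, so she cannot gain.

*The hub* has nonnegative utility and values only $b$ positively. Since $b$ is either with her already or with her enemy $a$, she cannot gain.

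*An agent of $A$* can only join a subset of $A$. Indeed, the hub and the guards are enemies of all of $A$, and $b$ is an enemy of all of $A\setminus\{a\}$. By Lemma 3(1), she is not moving out of $\{a,b\}$. So her move is internal.

*An agent $y\in V\cup\{b\}$* can only join $D$, $\{y'\}$ or the empty set, since every other coalition contains an enemy of hers. As $u_y(\{y\})=0\le u_y(\{y,y'\})$, her only possible move from $\{y,y'\}$ is an entry. To see that she cannot move once she is in $D$, it suffices to check that $u_y(D)>u_y(\{y,y'\})$.

For a vertex, the left side is positive and the right side is $0$. For $b$, her valuations of the agents in $D\setminus\{b\}$ sum to

$$(|D\cap V|-k+1)\,K. \tag{2}$$

Thus $b$ can enter only when $|D\cap V|\ge k$. Nobody has left $D$, so if $b\in D$, this inequality still holds, and

$$u_b(D)\ge K/(n+2)=2n>M\ge u_b(\{a,b\}).$$

This proves the first assertion by induction. Finally, $D\cap V$ contains no enemies and is therefore a clique. It has size at least $k$ when $b$ enters. ∎

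Before $b$ enters, the coalitions contained in $A$ form a partition of $A\setminus\{a\}$. Afterwards they form a partition of $A$. By anonymity, the legal internal moves are exactly the legal moves of $G-a$ from this partition in the first case, and of $G$ in the second.

### 3.4 Correctness

We show that $(H,\sigma)$ has $P$ if and only if the graph has a $k$-clique.

**Suppose there is no $k$-clique.** By Lemma 4, $b$ never enters. Deleting the finitely many entries from a run of $(H,\sigma)$ leaves a run of $(G-a,\pi-a)$. If the first run is infinite, so is the second. If the first ends in a stable partition, so does the second. Since $(G-a,\pi-a)$ does not have $P$, neither does $(H,\sigma)$.

**Suppose $Q$ is a $k$-clique.** Let the vertices of $Q$ enter one at a time. The guards and the hub keep utility $0$. When the hub's coalition has size $t$, each vertex in it has utility $(t-1)/d(t)$, which is positive and, by (1), nondecreasing in $t$. So these entries are CIS deviations.

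Now let $b$ join $D=Q\cup\{h\}$, which has size $k+1\ge M$. Before the move, every agent of $D\cup\{b\}$ has utility at most $n$. After it, each has valuation sum at least $K$ (for $b$, see (2)), and hence utility at least $K/(n+2)=2n$. Each therefore gains at least $n\ge M$, and the move is legal by Lemma 3(2).

Agent $a$ is now alone, so $A$ is partitioned exactly as in $\pi$. Any run of $(G,\pi)$ can be replayed by internal moves.

- If $(G,\pi)$ can cycle, replay an infinite run.
- If $(G,\pi)$ can converge, replay a run ending in a stable partition of $G$, and then make legal moves for as long as possible. No internal move is legal, and further entries do not affect $A$. By Lemma 4, we reach a stable partition of $H$ after at most $n$ further moves.

In both cases $(H,\sigma)$ has $P$. This proves Proposition 2, and with it Theorem 1. ∎

## 4. Remarks

**Games without a stable partition.** As observed in [1], one such game gives both hardness results. It cannot converge, so part (a) applies. It can also cycle from the partition into singletons. Among all games that can cycle from singletons, one with the fewest agents satisfies the hypothesis of part (b).

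**Size of the reduction.** We add $2n+2$ agents to a fixed game, and all new valuations are integers of absolute value $O(n^4)$. The hardness therefore does not rely on large numbers.

**Use of monotonicity.** Monotonicity is used once, in Lemma 3, with $X=X'$ a one-element multiset and $Y$ nonempty. Theorem 1 thus needs only this special case of the axiom. In particular, the proof does not exploit the vacuous relation $\varnothing\trianglelefteq Y'$.
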